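\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Ab}{\overline{A}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Uet}{U^{\mathrm{et}}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fr}{Fr}
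\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{The Tate--Voloch problem in families of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer a question of Lawrence and Zannier by showing that Scanlon's theorem on the $p$-adic distance from torsion points to a subvariety does not extend to families of abelian varieties. Around an algebraic point of good reduction we also determine exactly when it does extend to all fibre powers of the family.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$ and a finite extension $K$ of $\Q_p$, and let $C$ be the completion of $\Kb$. Tate and Voloch \cite{TV} conjectured that a torsion point of a semiabelian variety over $C$ cannot be very close to a given subvariety without lying on it. Scanlon proved this for semiabelian varieties over $K$; see also \cite{Corpet} and the survey \cite{Voloch}. We shall use the following case of his result.

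\begin{theo}[\cite{Scanlon1,Scanlon2}]
\label{TheoScanlon}
Let $B$ be an abelian variety over $K$ and $X\subset B_C$ a closed subvariety. There is $\epsilon>0$ such that every torsion point $P\in B(C)$ with $\dist(P,X)<\epsilon$ lies on $X$.
\end{theo}

Lawrence and Zannier \cite{LZ} studied a section of an abelian scheme over a $p$-adic field, and proved that the parameters at which it becomes torsion of different orders stay away from each other. In their introduction they ask whether Theorem \ref{TheoScanlon}, which allows arbitrary subvarieties, also has an analogue for families of abelian varieties. This paper answers that question.

They do not propose a precise statement, and some care is needed. A torsion point of a fibre $X_o$ will in general move slightly off $X_s$ when $s$ moves away from $o$. One can therefore only hope that the torsion points close to $X_s$ are accounted for by the torsion points of $X_o$. At the very least, if $X_o$ has no torsion points then the neighbouring fibres should have none. We show that even this can fail, and that for all fibre powers together it is equivalent to the strong form of the statement.

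Throughout, $\cS$ is an affine flat $\cO_K$-scheme of finite type whose generic fibre $S$ is smooth and connected, and $o\in\cS(\cO_K)$. We let $\cA\to\cS$ be a projective abelian scheme of relative dimension $g\geq1$, with generic fibre $A\to S$ and fibre powers $A^r$. We write $\Ab$ for the reduction of $A_o$ over $k=\overline{\F}_p$. Neighbourhoods of $o$ are taken in $S(C)$ for the $p$-adic topology. We are free to replace $K$ by a finite extension, and we assume that all endomorphisms of $A_o$ and of $\Ab$ are defined over $K$ and its residue field respectively.

Our first theorem gives a large supply of counterexamples.

\begin{theo}[\S\ref{ss:CM}]
\label{TheoCM}
Suppose that $g\geq 2$, that $A$ is not isotrivial, that $A_o$ has complex multiplication and that $\Ab$ is ordinary. Let $X\subset\cA$ be an effective Cartier divisor, flat over $\cS$, whose fibre $\overline{X}\subset\Ab$ has an irreducible component with finite stabilizer. Then, for every neighbourhood $\Omega$ of $o$, the torsion points lying on the fibres $X_s$ with $s\in\Omega$ have unbounded order.
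\end{theo}

\begin{exam}
Let $p\equiv 1 \bmod 5$, and let $X_t$ be the genus two curve
\[
y^2=x^5+tx+1,
\]
embedded in its Jacobian by the point at infinity. The Jacobian of $X_0$ has complex multiplication by $\Q(\zeta_5)$ and good ordinary reduction. The family acquires a node at the roots of $256t^5+3125$, so it is not isotrivial. The curve $X_0$ has finitely many torsion points \cite{Raynaud}. By Theorem \ref{TheoCM} there are nevertheless nonzero parameters $t_n\to0$ such that $X_{t_n}$ has a torsion point of order at least $n$. Thus the theorem of \cite{LZ} does not pass from sections to families of curves.
\end{exam}

The general criterion involves one invariant. For $s$ close to $o$, the group $\varprojlim_p A_s(C)$ is canonically isomorphic to a group $U$ which depends only on $\Ab$, see \S\ref{ss:Universal}. Hence $U$ carries an action of $\End(\Ab)$ and contains all the Tate modules $T_s=T_pA_s$.

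\begin{definition}
We put $\rho(s)=\rank_{\Z_p}\big(\End(\Ab)\cdot T_s\big)$, where the span is taken inside $U$.
\end{definition}

\begin{theo}[\S\ref{ss:Main}]
\label{TheoMain}
The following conditions are equivalent.
\begin{enumerate}
\item The function $\rho$ is constant on a neighbourhood of $o$.

\item For $s$ near $o$ there are group isomorphisms $\iota_s:A_o(C)_{\tors}\to A_s(C)_{\tors}$, compatible with reduction to $\Ab(k)$, with the following property. Given $r\geq1$ and a closed subvariety $X\subset A^r_C$, there are $\epsilon>0$ and a neighbourhood $\Omega$ of $o$ such that
\[
\dist(P,X)<\epsilon\ \Longrightarrow\ \iota_s^{-1}(P)\in X_o
\]
for all $s\in\Omega$ and all torsion points $P\in A_s^r(C)$.

\item If $r\geq1$ and $X\subset A^r_{\Kb}$ is a hypersurface such that $X_o$ has no torsion points, then $X_s$ has no torsion points for $s$ near $o$.
\end{enumerate}
\end{theo}

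Condition (2) bounds both the number and the orders of the torsion points close to $X_s$ by those of the torsion points of $X_o$. Condition (1) can often be decided from the fibre $A_o$ alone.

\begin{cor}[\S\ref{ss:Galois}]
\label{CorMain}
The following hold.
\begin{enumerate}
\item The conditions of Theorem \ref{TheoMain} are satisfied if $V_pA_o$ is absolutely irreducible under every open subgroup of $\Gal(\Kb/K)$.

\item For a non-isotrivial family of elliptic curves, they are satisfied if and only if $\cA_o[p^\infty]$ has only scalar endomorphisms over the integers of every finite extension of $K$.

\item For every non-isotrivial $A$ and every $o$, there is a hypersurface $X\subset (A\times_K A_o)_{\Kb}$ such that $X_o$ has no torsion points, while $X_s$ has a torsion point for values of $s$ arbitrarily close to $o$.
\end{enumerate}
\end{cor}

\begin{remark}
The parameter $s$ is allowed to be transcendental. The centre $o$ is always algebraic and of good reduction, and we make no claim about other centres.
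\end{remark}

The difficulty is already visible for an ordinary elliptic curve with Serre--Tate parameter $t$. Its $p^n$-torsion is described by $p^n$-th roots of powers of $t$, so a change of size about $|p|^n$ in $t$ moves some of these points by a distance independent of $n$. The maps $\iota_s$ are therefore very far from being close to the identity.

Let us indicate how we get around this. Inside $U$ the lattices $T_s$ do converge to $T_o$. An element of $U$ can be regarded as a point of $\Ab$ over the tilt $C^\flat$, together with a system of $p$-power division points. Rescaling by powers of Frobenius, we split a sequence of torsion points into finitely many pieces of very different sizes, each of which fills out an abelian subvariety of $\Ab$. Whether the sequence approaches $X$ depends only on the limits of the rescaled pieces. If every $\End(\Ab)$-linear relation in $T_o$ survives in $T_s$, these limits are unaffected by $\iota_s$, and we are reduced to Theorem \ref{TheoScanlon}. Conversely, a relation confines infinitely many torsion points to a subgroup of $\Ab^r$ modulo a uniformizer. If the relation does not survive, a lifted equation of that subgroup has non-constant absolute value on a $p$-group cover of a disc, and so it has a zero there.

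Several of the tools come from earlier work. The rigidity of $U$ rests on a lemma of Drinfeld \cite{Katz}; it is developed in \cite{SW} for $p$-divisible groups and in \cite{BGH,Heuer} for abelian varieties. Tilting was applied to Tate--Voloch problems by Xie \cite{Xie} and Qiu \cite{Qiu}, and Proposition \ref{PropLift} is a variant of their method. Proposition \ref{PropClosure} combines the Galois argument of Boxall \cite{Boxall} with the Frobenius rescaling in Chai's rigidity theorem \cite{Chai}. The choice of a general residue disc in Proposition \ref{PropPersist} follows an idea of Maulik and Poonen \cite{MP}. A different failure of the Tate--Voloch principle, for CM points in powers of the modular curve, was found by Habegger \cite{Habegger}.

\subsection*{An overview of the paper}

In \S\ref{s:Transport} we introduce $U$ and construct the maps $\iota_s$ by continuation along discs. In \S\ref{s:Sequences} we study sequences of points of $\Ab$ over $C^\flat$ and their lifts to characteristic zero. Theorem \ref{TheoMain} is proved in \S\ref{ss:Persist}--\ref{ss:Main} and Theorem \ref{TheoCM} in \S\ref{ss:CM}. We conclude in \S\ref{ss:Galois} with the relation between $\rho$ and the Galois action.

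\section{Tate modules inside the universal cover}
\label{s:Transport}

Let $\cO=\cO_C$, let $\varpi$ be a uniformizer of $K$, and let $\breve K\subset C$ be the completed maximal unramified extension of $K$. The tilt $C^\flat$ is a complete algebraically closed field containing its residue field $k$. We denote its valuation by $\val$ and its ring of integers by $\cO^\flat$, and we identify the $k$-algebras $\cO^\flat/\varpi^\flat$ and $\cO/\varpi$. The symbol $\Fr$ denotes the $q$-power Frobenius morphism, where $\F_q$ is a finite field over which $\Ab$, its endomorphisms, and the other varieties under discussion are defined.

A section $F$ of a line bundle on $\cA^r_{\cO}$ has a well defined absolute value $|F(P)|$ at each $P\in\cA^r(\cO)$. If $X\subset A^r_C$ is cut out by finitely many such sections $F_j$, we set $\dist(P,X)=\max_j|F_j(P)|$. By the Nullstellensatz, the condition $\dist(P_n,X)\to0$ does not depend on the equations.

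\subsection{Recollections on the universal cover}
\label{ss:Universal}

\begin{lem}
\label{LemRigidity}
Let $R$ be a ring which is complete and separated for a principal ideal $I$ containing $p$, and let $\mathcal B$ be a projective abelian scheme over $R$. Then reduction gives a bijection
\[
\varprojlim_p\mathcal B(R)\xrightarrow{\ \sim\ }\varprojlim_p\mathcal B(R/I).
\]
\end{lem}

\begin{proof}
By smoothness, points over $R/I$ lift to $R$. If a point vanishes modulo $I^j$ with $j\geq1$, its multiple by $p$ vanishes modulo $I^{j+1}$. So the inverse map sends $(u_n)_n$ to $(\lim_m p^m\widehat u_{n+m})_n$, where the $\widehat u_n$ are arbitrary lifts.
\end{proof}

Consider the $k$-scheme $\widetilde A=\varprojlim_p\Ab$, and put
\[
U=\widetilde A(C^\flat)=\varprojlim_p\Ab(\cO^\flat)=\varprojlim_p\Ab(\cO/\varpi).
\]
Let $s\in\cS(\cO)$ be congruent to $o$ modulo $\varpi$. Lemma \ref{LemRigidity} identifies $U$ with $\varprojlim_pA_s(C)$. The first projection is a surjection
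\[
\phi_s:U\longrightarrow A_s(C)
\]
with kernel $T_s$, and $\phi_s(u)\equiv u_0\bmod\varpi$. Applying the lemma to $\cO/a$ for $a\in\varpi\cO$, we also get
\begin{equation}
\label{eqCongruence}
s\equiv o \bmod a\quad\Longrightarrow\quad\phi_s(u)\equiv\phi_o(u)\bmod a\quad\text{for all }u\in U.
\end{equation}

Let $U^\circ$ be the kernel of $\Ab(\cO^\flat)\to\Ab(k)$. It is uniquely divisible, so
\[
U=U^\circ\oplus\Uet,\qquad \Uet=\widetilde A(k)=V_p\Ab\oplus\Ab(k)',
\]
where $\Ab(k)'$ is the group of points of order prime to $p$. The group $\phi_s(U^\circ)$ is the kernel of $A_s(C)\to\Ab(k)$, because this kernel is $p$-divisible.

For $b\in U^\circ$ let $\nu(b)\in(0,\infty]$ be the least valuation at $b$ of a system of local parameters at the origin. We have $\nu(\Fr b)=q\nu(b)$. Multiplication by $p$ is finite with zero differential, so there is a constant $c$ such that
\[
2\nu(b)\leq\nu(pb)\leq c\,\nu(b).
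\]
It follows that $E=U^\circ\oplus V_p\Ab$ is a $\Q_p$-Banach space with unit ball
\[
E^+=\{u\in U: u_0\equiv0\bmod\varpi^\flat\}.
\]
A sequence in $U^\circ$ tends to $0$ if and only if $\nu\to\infty$, and it is bounded if and only if $\nu$ stays away from $0$. The points of $\phi_s(p^mE^+)$ vanish modulo $\varpi^{m+1}$.

We have $T_s\subset E^+$. Putting $V_s=T_s[1/p]$, we see that $\phi_s$ induces an isomorphism
\begin{equation}
\label{eqTorsion}
V_s/T_s\oplus\Ab(k)'\xrightarrow{\ \sim\ }A_s(C)_{\tors}.
\end{equation}

The finite dimensional algebra $\cE=\End(\Ab)\otimes\Q_p$ acts continuously on $E$, and $\rho(s)=\dim\cE V_s$. The element $\Fr$ is central and invertible in $\cE$. The projection of $E$ onto $U^\circ$ also belongs to $\cE$, being given by
\[
\pi^\circ=1-\lim_n\Fr^{n!}\in\Z_p[\Fr].
\]
Finally, $\Gal(\Kb/K)$ acts continuously on $E$ and commutes with $\cE$. If $s$ is defined over a finite extension $K'$, then $\phi_s$ is equivariant for $\Gal(\Kb/K')$.

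\subsection{Covers of the closed disc}

Let $\B$ be the closed unit disc over $C$, with coordinate $\lambda$. The next lemma is well known, and we include a proof for convenience.

\begin{lem}
\label{LemDisc}
Let $\B'\to\B$ be a connected finite \'etale Galois cover whose group $G$ is a $p$-group, and let $f$ be an analytic function on $\B'$. Then $|f|$ equals its supremum at every point above the complement of finitely many residue discs of $\B$. If $f$ has no zero, then $|f|$ is constant.
\end{lem}

\begin{proof}
Let $\cH$ be the completion of $C(\lambda)$ for the Gauss norm. We claim that $\cO(\B')\otimes_{C\langle\lambda\rangle}\cH$ is a field. Otherwise the stabilizer of one of its factors is a proper subgroup of $G$, so it lies in a normal subgroup of index $p$. This gives a connected cyclic cover of degree $p$ which splits over $\cH$. It has an equation $z^p=u$ with $u\in C\langle\lambda\rangle^\times$ and $u(0)=1$, and then $u=w^p$ for some $w\in\cH$ with $|w-1|<1$.

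Let $\cH^-\subset\cH$ be the closure of the set of rational functions which vanish at infinity and have all their poles in $\B$. It is stable under products, and Weierstrass division gives an orthogonal decomposition $\cH=C\langle\lambda\rangle\oplus\cH^-$. If $w=1+a_++a_-$ in this decomposition, then $w(1+a_+)^{-1}(1+a_-)^{-1}$ is within $|w-1|^2$ of $1$. Iterating, we obtain $w=w_+w_-$ with $w_+\in C\langle\lambda\rangle^\times$ and $w_-\in1+\cH^-$. Then
\[
uw_+^{-p}=w_-^p\in C\langle\lambda\rangle\cap(1+\cH^-)=\{1\}.
\]
This contradicts connectedness and proves the claim.

The supremum norm of $f$ and the absolute value of $f$ in the above field are computed by the same formula from its characteristic polynomial. Hence $\|\Nm f\|=\|f\|^{\#G}$. We may assume that $f\neq0$. Outside the finitely many residue discs containing a zero of $\Nm f$, we have $|\Nm f(\lambda)|=\|\Nm f\|$. Each of the $\#G$ values of $f$ above such a $\lambda$ must then have absolute value $\|f\|$.
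\end{proof}

\subsection{Transport of torsion points}

Identify a neighbourhood of $o$ with a closed polydisc $\Delta$ centred at $o=0$. We take it so small that the functions on $\cS$ are constant modulo $\varpi$ on $\Delta$, and that $A[p]$ is split over $\Delta_C$.

Fix $s\in\Delta(C)$ and pull $\cA$ back to $\cO\langle\lambda\rangle$ along $\lambda\mapsto\lambda s$. Modulo $\varpi$ this is the constant family $\Ab$. The bases of $A[p^n]$ form a $\GL_{2g}(\Z/p^n)$-torsor over $\B$. Fix a basis of $T_o$, and let $\B_n$ be the connected component of this torsor through the resulting point above $\lambda=0$. Since $A[p]$ is split, $\B_n\to\B$ is Galois with group a $p$-group.

A point $\xi$ of $\B_\infty=\varprojlim_n\B_n(C)$ above $\lambda$ is a basis of $T_{\lambda s}$, so it defines an isomorphism
\[
\iota_\xi:T_o\xrightarrow{\ \sim\ }T_{\lambda s}.
\]
We use the same symbol for the induced maps on $V_o$ and on torsion points; in \eqref{eqTorsion} we take the identity on $\Ab(k)'$. For each $s$ we choose one $\xi$ above $\lambda=1$ and write $\iota_s=\iota_\xi$. On fibre powers these maps act componentwise.

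\begin{lem}
\label{LemTransport}
Let $v\in V_o$. Then $\iota_sv-v$ belongs to $U^\circ$ and tends to $0$ as $s\to o$. In particular $\iota_s$ is compatible with reduction to $\Ab(k)$, and $\rho(s)\geq\rho(o)$ for $s$ near $o$.
\end{lem}

\begin{proof}
We may assume that $v\in T_o$. By lifting idempotents, $\cA[p^n]$ decomposes over $\cO\langle\lambda\rangle$ as a disjoint union indexed by $\Ab[p^n](k)$. So the reduction to $\Ab(k)$ of each member of the tautological basis is constant on $\B_n$. As this holds for all $n$, we get $\iota_sv-v\in U^\circ$.

For fixed $n$, the cover $A[p^n]$ splits over a small polydisc around $o$. After shrinking it, the sections are constant modulo $\varpi$. For $s$ in this polydisc we have $\iota_sv-v\in p^nE^+$. The inequality for $\rho$ follows because linear independence is an open condition.
\end{proof}

\begin{lem}
\label{LemConstancy}
Let $L$ be a line bundle on $\cA^r$, let $F\in H^0(\cA^r_{\cO},L)$, and let $P\in A^r_o(C)$ be a torsion point. The function $\xi\mapsto|F(\iota_\xi P)|$ on $\B_\infty$ equals its supremum above the complement of finitely many residue discs of $\B$. It is constant if it has no zero.
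\end{lem}

\begin{proof}
Write the order of $P$ as $N=p^nN'$ with $p\nmid N'$. The \'etale group scheme $\cA[N']$ is split over $\cO\langle\lambda\rangle$. Thus $\xi\mapsto\iota_\xi P$ comes from a morphism $\B_n\to A^r[N]$ over $\B$. Modulo $\varpi$, the restriction of $L$ to $\cA^r[N]$ over $\cO\langle\lambda\rangle$ is pulled back from the finite $k$-scheme $\Ab^r[N]$. It is therefore trivial modulo $\varpi$, and so trivial by completeness. In a trivialization, $F$ becomes a function on $\B_n$, to which we apply Lemma \ref{LemDisc}.
\end{proof}

\subsection{Lifting homomorphisms}

The facts in this subsection are not needed for Theorem \ref{TheoMain}.

\begin{lem}
\label{LemLiftHom}
Let $s,s'\in\Delta(\Kb)$.
\begin{enumerate}
\item An endomorphism of $\Ab[p^\infty]$ which kills $T_s\subset E$ is zero.
\item If $\alpha\in\End(\Ab)\otimes\Z_p$ satisfies $\alpha T_s\subset T_{s'}$, then $\alpha$ lifts to a homomorphism $\cA_s[p^\infty]\to\cA_{s'}[p^\infty]$. If moreover $\alpha\in\End(\Ab)$, it lifts to a homomorphism $\cA_s\to\cA_{s'}$.
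\end{enumerate}
\end{lem}

\begin{proof}
By \cite[\S5.1]{SW}, $E$ is the space of global sections of the vector bundle on the Fargues--Fontaine curve attached to the isocrystal of $\Ab[p^\infty]$, and $T_s$ generates this bundle away from one point. This gives (1).

In (2), the map $\alpha:T_s\to T_{s'}$ is Galois equivariant over a field of definition of $s$ and $s'$. By Tate's full faithfulness theorem \cite{Tate} it comes from a homomorphism of $p$-divisible groups. The reduction of this homomorphism agrees with $\alpha$ on $T_s$, so it equals $\alpha$ by (1). The last assertion is the Serre--Tate theorem \cite{Katz}.
\end{proof}

\begin{remark}
\label{RemIsotrivial}
If $A$ is not isotrivial, the fibres over the $\Kb$-points of any neighbourhood of $o$ fall into infinitely many isomorphism classes. Indeed, these points are Zariski dense in $S$, and up to isomorphism an abelian variety has only finitely many polarizations of a given degree \cite{NN}.
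\end{remark}

\section{Sequences of points over the tilt}
\label{s:Sequences}

In this section $A_o$ is fixed. We put
\[
M=\cE V_o\cap U^\circ.
\]
This is a finite dimensional $\Q_p$-vector space, stable under $\cE$ and under $\Gal(\Kb/K)$. The set $\{b\in M:1\leq\nu(b)\leq q\}$ is compact and does not contain $0$. Every nonzero element of $M$ is moved into it by an integral power of $\Fr$.

\subsection{Generic sequences}

\begin{definition}
Let $Y$ be an integral $k$-variety and $(y_n)$ a sequence in $Y(C^\flat)$ which eventually leaves every proper closed $k$-subvariety. We call it \emph{generic} if $\val f(y_n)\to0$ for all $f\in k(Y)^\times$. We call it \emph{non-degenerate} if, for every such $f$, the numbers $\val f(y_n)$ are bounded for large $n$.
\end{definition}

Both conditions can be tested on the nonzero regular functions of one dense affine open, and both are preserved by dominant morphisms. Suppose that $Y$ is defined over $\F_q$. For $N\in\Z$ we have
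\[
\val f(\Fr^Ny)=q^N\val f'(y),
\]
where $f'$ is one of the finitely many conjugates of $f$ over $\F_q$. This has two consequences.
\begin{itemize}
\item[(F1)] If $(y_n)$ is non-degenerate and $N_n\to\infty$, then $(\Fr^{-N_n}y_n)$ is generic.
\item[(F2)] If $(y_n)$ is a generic sequence of $k$-points, then $(\Fr^{N_n}y_n)$ is generic for arbitrary integers $N_n$.
\end{itemize}

\begin{lem}
\label{LemTwoScales}
Let $Y$ and $Z$ be affine $k$-varieties with $Y$ integral. Let $(y_n)$ be generic in $Y$, and let $z_n\to z$ in $Z(C^\flat)$. If $f\in\cO(Y\times Z)$ does not vanish identically on $Y\times\{z\}$, then $\val f(y_n,z_n)$ has a finite limit.
\end{lem}

\begin{proof}
Write $f=\sum_lg_l\otimes e_l$ with both families linearly independent over $k$. The residue field of $C^\flat$ is $k$, so every finite dimensional $k$-subspace of $C^\flat$ has a basis with pairwise distinct valuations. After a linear change of the $e_l$, we may thus assume that the nonzero values $e_l(z)$ have pairwise distinct valuations. The $g_l$ are still nonzero, and by hypothesis some $e_l(z)$ is nonzero. The valuation of $g_l(y_n)e_l(z_n)$ tends to $\val e_l(z)$. The smallest of these limits is finite and occurs only once, which proves the lemma.
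\end{proof}

\subsection{Zariski closures}

The next statement depends on $A_o$ being defined over a discretely valued field.

\begin{prop}
\label{PropClosure}
Let $b\in M$. The smallest closed $k$-subvariety $Y\subset\Ab$ with $b\in Y(C^\flat)$ is an abelian subvariety.
\end{prop}

\begin{proof}
The variety $Y$ is irreducible, and it contains $0$ because $b$ specializes to $0$. Let $H$ be the reduced identity component of its stabilizer, so that $H\subset Y$. Choose $\beta\in\End(\Ab)$ whose kernel has reduced identity component $H$. Then $\beta b\in M$ has closure $\beta(Y)$, whose stabilizer is finite, and $\beta b=0$ implies $Y=H$. So we may assume that $Y$ has finite stabilizer, and we must prove that $b=0$.

Suppose that $b\neq0$. Then $b$ is not fixed by any open subgroup $I'$ of the inertia group. Indeed, some local parameter takes at $b$ a value $x\in C^\flat$ of finite positive valuation. If $I'$ fixed $x$, all the elements $(x^{1/p^m})^\sharp$ would lie in $C^{I'}$. This is impossible, since $C^{I'}$ is a finite extension of $\breve K$ by the Ax--Sen--Tate theorem.

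We can therefore find elements $\sigma_n\to1$ of the inertia group such that the differences $\sigma_nb-b\in M$ are nonzero. They tend to $0$. Along a subsequence there are integers $N_n\to\infty$ with
\[
\delta_n:=\Fr^{-N_n}(\sigma_nb-b)\longrightarrow\delta\in M\setminus\{0\}.
\]
The constant sequence $b$ is non-degenerate in $Y$, so $y_n=\Fr^{-N_n}b$ is generic by (F1). Inertia acts $k$-linearly on $C^\flat$, hence
\[
y_n+\delta_n=\Fr^{-N_n}\sigma_nb\in Y(C^\flat).
\]
Apply Lemma \ref{LemTwoScales}, on a product of affine opens, to the equations of the closed subset $\{(y,z):y+z\in Y\}$ of $Y\times\Ab$. They all vanish on $Y\times\{\delta\}$, so $\delta$ stabilizes $Y$. The stabilizer is a finite $k$-scheme, whence $\delta\in\Ab(k)\cap U^\circ=0$. This is a contradiction.
\end{proof}

\subsection{Separation of scales}

For an abelian subvariety $B\subset\Ab$ we write $U_B^\circ=B(C^\flat)\cap U^\circ$. By Poincar\'e reducibility, it is the image of $U^\circ$ under an idempotent of $\cE$.

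\begin{prop}
\label{PropScales}
Let $(h_n)$ be a sequence in $M$. After passing to a subsequence, there are abelian subvarieties $B_1,\ldots,B_l$ of $\Ab$, with $l\geq0$, integers $N_{i,n}$, and decompositions
\[
h_n=b_{1,n}+\cdots+b_{l,n}+c_n,\qquad b_{i,n}\in M\cap U^\circ_{B_i},
\]
with the following properties, where $N_{l+1,n}=0$:
\begin{enumerate}
\item $N_{i,n}-N_{i+1,n}\to\infty$ for $1\leq i\leq l$;
\item $\Fr^{N_{i,n}}b_{i,n}$ converges to an element $b_i$ whose Zariski closure is $B_i$;
\item $c_n$ converges in $M$.
\end{enumerate}
\end{prop}

\begin{proof}
We argue by induction on the dimension of an abelian subvariety $B$ with $h_n\in U^\circ_B$ for all $n$. If some subsequence is bounded, take $l=0$. Otherwise $\nu(h_n)\to0$. Define $N_{1,n}$ by $1\leq q^{N_{1,n}}\nu(h_n)<q$, so that $N_{1,n}\to\infty$. Along a subsequence, $\Fr^{N_{1,n}}h_n$ converges to some nonzero $b_1\in M\cap U^\circ_B$. Its closure $B_1\subset B$ is a nonzero abelian subvariety by Proposition \ref{PropClosure}.

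Choose a complement $B'$ of $B_1$ in $B$ up to isogeny, and $e\in\cE$ inducing the projection of $U^\circ_B=U^\circ_{B_1}\oplus U^\circ_{B'}$ onto the first summand. Put $b_{1,n}=eh_n$ and $h_n'=h_n-b_{1,n}\in M\cap U^\circ_{B'}$. Then $\Fr^{N_{1,n}}b_{1,n}\to b_1$ and $q^{N_{1,n}}\nu(h_n')\to\infty$. Now apply the same construction to $(h'_n)$. The last limit ensures that $N_{1,n}-N_{2,n}\to\infty$.
\end{proof}

\begin{lem}
\label{LemSumGeneric}
Let $B_i$, $N_{i,n}$ and $b_i$ be as in Proposition \ref{PropScales}, and let $b'_{i,n}\in U^\circ_{B_i}$ be any elements with $\Fr^{N_{i,n}}b'_{i,n}\to b_i$. Let $(x_n)$ be a generic sequence of $k$-points of an integral closed subvariety $Y\subset\Ab$ defined over $\F_q$. Then the sequence $x_n+\sum_ib'_{i,n}$ is generic in $Y+\sum_iB_i$.
\end{lem}

\begin{proof}
Put $x_n^i=(x_n,b'_{1,n},\ldots,b'_{i,n})$ and $Y_i=Y\times B_1\times\cdots\times B_i$. We show by induction that $\Fr^{N_{i+1,n}}x_n^i$ is generic in $Y_i$ for $0\leq i\leq l$. For $i=0$ this is (F2).

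Suppose that it holds for $i-1$. Since $b_i$ has Zariski closure $B_i$, no nonzero function on a product of dense affine opens of $Y_{i-1}$ and $B_i$ vanishes identically along $b_i$. By Lemma \ref{LemTwoScales}, the sequence $\Fr^{N_{i,n}}x_n^i$ is non-degenerate. The assertion for $i$ now follows from (F1). Finally, take $i=l$ and apply the addition map.
\end{proof}

\subsection{Lifting to characteristic zero}

Let $\cU\subset\cA_o$ be an affine open. We say that $z\in U$ \emph{specializes into} $\cU$ if the reduction of $z_0$ to $\Ab(k)$ lies in $\cU$.

\begin{prop}
\label{PropLift}
Let $\widetilde Z\subset\widetilde A$ be an integral closed subscheme with image $Z\subset\Ab$. Let $z_n\in\widetilde Z(C^\flat)$ be points which specialize into $\cU$ and whose images in $Z$ form a generic sequence. Let $X'\subset A_{o,C}$ be a closed subvariety with $\dist(\phi_o(z_n),X')\to0$. Then $\phi_o(z)\in X'$ for every $z\in\widetilde Z(C^\flat)$ which specializes into $\cU$.
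\end{prop}

\begin{proof}
The morphism $\widetilde A\to\Ab$ is integral, so the preimage of $\cU$ in $\widetilde Z$ is affine. Let $\Lambda$ be the perfection of its ring of functions. Each $z$ as in the statement defines a homomorphism $\Lambda\to\cO^\flat$. The domain $\Lambda$ is integral over $\cO(Z\cap\cU_k)$, so every nonzero $\mu\in\Lambda$ divides a nonzero element of that ring. It follows that
\begin{equation}
\label{eqGenericLambda}
\val\mu(z_n)\longrightarrow0\qquad\text{for all }\mu\in\Lambda\setminus\{0\}.
\end{equation}

Let $W=W(\Lambda)\otimes_{W(k)}\cO_{\breve K}$. By Lemma \ref{LemRigidity}, the tautological element of $\varprojlim_p\Ab(\Lambda)$ lifts uniquely to $\varprojlim_p\cA_o(W)$. Let $\Phi\in\cU(W)$ be the first component of the lift. A point $z$ gives Fontaine's homomorphism of $\cO_{\breve K}$-algebras
\[
\theta_z:W\to\cO,\qquad\sum_i[\mu_i]\varpi^i\mapsto\sum_i\mu_i(z)^\sharp\varpi^i,
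\]
and the uniqueness in Lemma \ref{LemRigidity} shows that $\theta_z(\Phi)=\phi_o(z)$.

Let $f\in\cO(\cU)\otimes_{\cO_K}C$ vanish on $X'$. A finite dimensional $\breve K$-subspace of $C$ has an orthogonal basis. The residue fields of $\breve K$ and $C$ agree, so the absolute values of such a basis lie in distinct classes modulo $|\varpi|^{\Z}$. Hence we can write $f$ as a finite sum $\sum_j\gamma_jf_j$, where $f_j\in\cO(\cU)\otimes_{\cO_K}\cO_{\breve K}$ and the numbers $|\gamma_j\varpi^i|$ are pairwise distinct. Expanding $f_j(\Phi)=\sum_{i\geq0}[\mu_{ij}]\varpi^i$, we obtain
\[
f(\phi_o(z))=\sum_{i,j}\gamma_j\varpi^i\mu_{ij}(z)^\sharp.
\]
Suppose that some $\mu_{ij}$ is nonzero, and choose one with $|\gamma_j\varpi^i|$ as large as possible. By \eqref{eqGenericLambda} its term dominates at $z_n$ for large $n$, so that $|f(\phi_o(z_n))|\to|\gamma_j\varpi^i|\neq0$. This contradicts the hypothesis. Thus all the $\mu_{ij}$ vanish, and $f(\phi_o(z))=0$ for every $z$.
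\end{proof}

\section{Torsion points near subvarieties}

\subsection{Persistence of relations}
\label{ss:Persist}

\begin{prop}
\label{PropPersist}
Let $\beta:\Ab^r\to\Ab$ be a homomorphism, and let $R_s$ be the kernel of $\beta:T_s^r\to E$. Assume one of the following:
\begin{itemize}
\item[(a)] the rank of $R_s$ is constant near $o$;
\item[(b)] condition (3) of Theorem \ref{TheoMain} holds for this value of $r$.
\end{itemize}
Then $\iota_sR_o\subset R_s$ for all $s$ near $o$.
\end{prop}

\begin{proof}
Let $L$ be a sufficiently ample line bundle on $\cA^r$. Since $\cS$ is affine, there are sections $F_1,\ldots,F_m\in H^0(\cA^r,L)$ which cut out the subscheme $\ker\beta$ on $\Ab^r$. As $U=\varprojlim_p\Ab(\cO/\varpi)$, for $w\in T_s^r$ we have
\begin{equation}
\label{eqRelation}
w\in R_s\quad\Longleftrightarrow\quad|F_j(\phi_s(p^{-n}w))|\leq|\varpi|\ \text{ for all } j \text{ and all } n\geq0.
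\end{equation}

\emph{Case (a).} Take $s$ in a polydisc around $o$ on which the rank is constant, and put
\[
Q=\{v\in T_o^r:\beta\iota_\xi v=0\text{ for all }\xi\in\B_\infty\}.
\]
This is a saturated submodule of $T_o^r$ contained in $R_o$. Let $Q'$ be a complement. For each $v\in Q'\setminus pQ'$, the equivalence \eqref{eqRelation} provides $j$ and $n$ such that
\[
\sup_{\xi}|F_j(\iota_\xi\phi_o(p^{-n}v))|>|\varpi|.
\]
The function of $\xi$ appearing here depends only on $j$, $n$ and the class of $v$ modulo $p^n$. Since $Q'\setminus pQ'$ is compact, finitely many such functions account for all $v$. By Lemma \ref{LemConstancy}, and because $k$ is infinite, they all attain their suprema at a common point $\xi$, say above $\lambda$. Then $\beta\iota_\xi$ is injective on $Q'$, so $R_{\lambda s}=\iota_\xi Q$. Comparing ranks gives $Q=R_o$, as required.

\emph{Case (b).} We first modify the $F_j$ so that they vanish at no torsion point of $A_o^r$. Let $G_1,\ldots,G_{m'}\in H^0(\cA^r,L)$ generate $L$, and let $\ell>m'$ be a prime not dividing $\#\GL_{2g}(\F_p)$. By good reduction, every finite subextension of $K_\infty=K(A_{o,\tors})$ has ramification index prime to $\ell$. So the elements $\varpi^{i/\ell}$ with $0\leq i\leq m'$ are linearly independent over $K_\infty$. We replace $F_j$ by
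\[
F_j+\varpi\sum_{i=1}^{m'}\varpi^{i/\ell}G_i.
\]
These sections have the desired property, and \eqref{eqRelation} still holds for them.

By (b) there is a polydisc around $o$ over which no $F_j$ vanishes at a torsion point. For $s$ in this polydisc, Lemma \ref{LemConstancy} gives $|F_j(\iota_sP)|=|F_j(P)|$ for all torsion points $P$ of $A^r_o$. We conclude by \eqref{eqRelation}.
\end{proof}

\begin{cor}
\label{CorLinear}
Assume condition (1) or condition (3) of Theorem \ref{TheoMain}. Then, for $s$ near $o$, the map $\iota_s$ extends to an $\cE$-linear surjection $\cE V_o\to\cE V_s$, and condition (1) holds.
\end{cor}

\begin{proof}
Let $\beta_1,\ldots,\beta_r$ be a $\Z$-basis of $\End(\Ab)$, and put $\beta(x_1,\ldots,x_r)=\sum_i\beta_ix_i$. Then $R_s[1/p]$ is the kernel of the surjection $\cE\otimes_{\Q_p}V_s\to\cE V_s$, so $R_s$ has rank $2gr-\rho(s)$. Proposition \ref{PropPersist} therefore applies, and it shows that $1\otimes\iota_s$ passes to the quotient. In particular $\rho(s)\leq\rho(o)$. The opposite inequality is part of Lemma \ref{LemTransport}.
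\end{proof}

\subsection{Specialization of torsion points}
\label{ss:Main}

We can now compare the torsion points of neighbouring fibres with those of $A_o$.

\begin{prop}
\label{PropSpecialization}
Assume that $\iota_s$ extends to an $\cE$-linear map $\cE V_o\to E$ for all $s$ near $o$. Let $X\subset A_C$ be a closed subvariety, let $s_n\to o$, and let $P_n$ be torsion points of $A_o(C)$ such that $\dist(\iota_{s_n}P_n,X)\to0$. Then $\dist(P_n,X_o)\to0$ along a subsequence.
\end{prop}

\begin{proof}
Write $\iota_n$ for $\iota_{s_n}$ and for its extension. By Lemma \ref{LemTransport}, the maps $\iota_n$ converge to the inclusion $\cE V_o\subset E$ in operator norm. They commute with $\pi^\circ$, so they send $M$ into $U^\circ$.

\emph{Step 1: choice of lifts.} Let $x_n\in\Ab(k)$ be the reduction of $P_n$. Let $Y\subset\Ab$ be minimal among the closed subsets containing $x_n$ for infinitely many $n$. Then $Y$ is irreducible, and after passing to a subsequence $(x_n)$ is generic in $Y$. We may also assume that all the $x_n$ lie in one affine open $\cU\subset\cA_o$, and we take $q$ so that $Y$ is defined over $\F_q$.

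Choose an integral closed subscheme $\widetilde Y\subset\widetilde A$ with image $Y$, and points $y_n\in\widetilde Y(k)\subset\Uet$ above $x_n$. The point $P_n-\phi_o(y_n)$ reduces to zero in $\Ab(k)$, so
\[
P_n=\phi_o(y_n+h_n)\qquad\text{for some }h_n\in U^\circ.
\]
By \eqref{eqTorsion} we can write $y_n+h_n=v_n+a_n$ with $v_n\in V_o$ and $a_n\in\Ab(k)'$. Hence $h_n=\pi^\circ v_n$ belongs to $M$. By Lemma \ref{LemTransport},
\[
\iota_nv_n-v_n=\pi^\circ(\iota_nv_n-v_n)=\iota_nh_n-h_n,
\]
and therefore
\begin{equation}
\label{eqTransported}
\iota_nP_n=\phi_{s_n}(y_n+\iota_nh_n).
\end{equation}

\emph{Step 2: a generic sequence.} Passing to a subsequence, write $h_n=\sum_ib_{i,n}+c_n$ as in Proposition \ref{PropScales}, and let $c=\lim c_n$. By $\cE$-linearity we have $\iota_nb_{i,n}\in U^\circ_{B_i}$, and
\[
\Fr^{N_{i,n}}\iota_nb_{i,n}=\iota_n\Fr^{N_{i,n}}b_{i,n}\longrightarrow b_i,\qquad \iota_nc_n\longrightarrow c.
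\]
Let $\widetilde Z\subset\widetilde A$ be the closure of the image of the irreducible scheme $\widetilde Y\times\prod_i\varprojlim_pB_i$ under addition, with its reduced structure. Its image in $\Ab$ is $Z=Y+\sum_iB_i$. The points
\[
z_n=y_n+\sum_i\iota_nb_{i,n},\qquad z_n'=y_n+\sum_ib_{i,n}
\]
belong to $\widetilde Z(C^\flat)$ and specialize into $\cU$. By Lemma \ref{LemSumGeneric}, the images of the $z_n$ form a generic sequence in $Z$.

\emph{Step 3: conclusion.} By \eqref{eqTransported} we have $\iota_nP_n=\phi_{s_n}(z_n+\iota_nc_n)$. In view of \eqref{eqCongruence} and of $\iota_nc_n\to c$, this point is congruent to $\phi_o(z_n+c)$ modulo any given power of $p$ for large $n$. Thus the points $\phi_o(z_n)$ approach $X'=X_o-\phi_o(c)$. Proposition \ref{PropLift} shows that $\phi_o(z'_n+c)\in X_o$ for all $n$. Finally,
\[
P_n=\phi_o(z_n'+c)+\phi_o(c_n-c),
\]
and the last term tends to $0$.
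\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoMain}]
It is clear that (2) implies (3), and (3) implies (1) by Corollary \ref{CorLinear}.

Assume (1). By Corollary \ref{CorLinear}, $\iota_s$ extends $\cE$-linearly to $\cE V_o$. Its $r$-th power is then linear for $\End(\Ab^r)\otimes\Q_p=M_r(\cE)$, so Proposition \ref{PropSpecialization} applies to $A^r$. Suppose that (2) fails for $X\subset A^r_C$. Then there are $s_n\to o$ and torsion points $P_n\notin X_o$ of $A^r_o(C)$ with $\dist(\iota_{s_n}P_n,X)\to0$. By the proposition, $\dist(P_n,X_o)\to0$ along a subsequence. This contradicts Theorem \ref{TheoScanlon}.
\end{proof}

\subsection{Accumulation at CM points}
\label{ss:CM}

\begin{proof}[Proof of Theorem \ref{TheoCM}]
Suppose that the torsion points of $X$ have bounded order over some polydisc $\Omega\subset\Delta$ centred at $o$. Let $F$ be the canonical section of $\cO(X)$, and let $Y$ be a component of $\overline X$ with finite stabilizer.

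\emph{Step 1: a direction in which the torsion moves.} The CM algebra of $A_o$ is its own commutant in $\End(\Ab)\otimes\Q$, so it contains $\Fr$. Hence $\pi^\circ$ preserves $V_o$, and we fix $m$ with $p^m\pi^\circ T_o\subset T_o$. The projection $V_o\to V_p\Ab$ is surjective, so $V_p\Ab\subset V_o$. In particular, $\phi_o(y)$ is a torsion point for every $y\in\Uet$.

For $s\in\Omega(\Kb)$ define $\kappa_s:\Uet\to U^\circ$ by
\[
\kappa_s(v+a)=\iota_sv-v,\qquad v\in V_p\Ab,\ a\in\Ab(k)'.
\]
Then $\iota_s\phi_o(y)=\phi_s(y+\kappa_sy)$. If $\kappa_s=0$, then $\iota_s$ commutes with $\pi^\circ$, so $p^m\pi^\circ$ lifts to $\cA_s[p^\infty]$ by Lemma \ref{LemLiftHom}. In that case the Serre--Tate parameters of $\cA_s$ are $p^m$-th roots of unity, which leaves finitely many possibilities for $A_s$. By Remark \ref{RemIsotrivial} we can fix $s\in\Omega(\Kb)$ such that $\kappa=\kappa_s$ is nonzero.

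\emph{Step 2: choice of torsion points.} We have $Y+Y=\Ab$, since otherwise $Y+y=Y+Y$ for all $y\in Y$, and $Y-Y$ would stabilize $Y$. Thus, for any dense open $Y'\subset Y$, every element of $\Uet$ is a sum of four elements lying above $Y'(k)$. As $\kappa$ is unbounded on $\Uet$, it is unbounded on the preimage of $Y'(k)$. The field $k$ is countable, so we can choose $y_n\in\Uet$ such that their images $x_n\in\Ab(k)$ form a generic sequence in $Y$ and $\nu(\kappa y_n)\to0$.

The torsion points $P_n=\phi_o(y_n)$ satisfy $|F(P_n)|\leq|\varpi|$, and their orders tend to infinity because $\dim Y\geq1$. For large $n$, the function $\xi\mapsto|F(\iota_\xi P_n)|$ therefore has no zero. By Lemma \ref{LemConstancy} we get $|F(\iota_sP_n)|\leq|\varpi|$, that is,
\begin{equation}
\label{eqOnX}
x_n+\kappa y_n\in\overline X(\cO^\flat/\varpi^\flat).
\end{equation}

\emph{Step 3: rescaling.} The elements $\kappa y_n$ lie in a finite dimensional $\cE$-submodule of $U^\circ$. Along a subsequence there are thus $N_n\to\infty$ such that $\Fr^{N_n}\kappa y_n$ converges to some $\delta\in U^\circ\setminus\{0\}$. By (F2), the sequence $\Fr^{N_n}x_n$ is generic in $Y$.

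Let $f$ be an equation of the subscheme $\{(y,z):y+z\in\overline X\}$ on the product of a dense affine open of $Y$ and an affine neighbourhood of $0$ in $\Ab$. Applying $\Fr^{N_n}$ to \eqref{eqOnX} shows that
\[
\val f(\Fr^{N_n}x_n,\Fr^{N_n}\kappa y_n)\geq q^{N_n}\val\varpi^\flat
\]
for large $n$. By Lemma \ref{LemTwoScales} it follows that $Y+\delta\subset\overline X$. However, the closed subset $\{z\in\Ab:Y+z\subset\overline X\}$ is finite, because $\overline X$ has finitely many components and $Y$ has finite stabilizer. So $\delta\in\Ab(k)\cap U^\circ=0$, a contradiction.
\end{proof}

\subsection{Relation with the Galois action}
\label{ss:Galois}

\begin{proof}[Proof of Corollary \ref{CorMain}]
(1) The kernel of $\cE\otimes V_o\to E$ is Galois stable. By absolute irreducibility it has the form $\cE'\otimes V_o$ for a subspace $\cE'\subset\cE$, and $\cE'=0$ by Lemma \ref{LemLiftHom}(1). So $\rho(o)=2g\dim\cE$ is the largest possible value of $\rho$. By Lemma \ref{LemTransport}, $\rho$ is constant near $o$.

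(2) Suppose that all endomorphisms are scalar. By Lemma \ref{LemLiftHom}(2), no non-scalar element of $\cE$ preserves $V_o$. As in (1), it suffices to show that $\rho(o)$ is maximal.

If $\Ab$ is ordinary, then $\cE=\Q_p\oplus\Q_p\pi^\circ$ and $\cE V_s=V_s+V_p\Ab$. So $\rho\leq3$, with equality at $o$ since $\pi^\circ$ does not preserve $V_o$.

If $\Ab$ is supersingular, then $\cE$ is a quaternion division algebra and $\rho$ takes values in $\{4,8\}$. The representation $V_o$ is irreducible, because a stable line would come from a $p$-divisible group of height one \cite{Tate}, and such a group has no nonzero map to $\cA_o[p^\infty]$. If $\rho(o)=4$, some non-scalar $\alpha\in\cE$ sends a nonzero vector of $V_o$ into $V_o$. The subspace $V_o\cap\alpha^{-1}V_o$ is then nonzero and Galois stable, so $\alpha$ preserves $V_o$. This has been excluded, so $\rho(o)=8$.

Conversely, a non-scalar endomorphism reduces to a non-scalar element $\alpha$ of $\End(\Ab[p^\infty])=\End(\Ab)\otimes\Z_p$ which preserves $T_o$. Suppose that $\rho$ is constant near $o$. By Corollary \ref{CorLinear}, $\alpha$ preserves $T_s$ for all $s$ near $o$, so it lifts to all nearby algebraic fibres by Lemma \ref{LemLiftHom}. But a non-scalar endomorphism lifts at only finitely many characteristic zero points of the deformation space of $\Ab$, see \cite{Katz,Gross}. This contradicts Remark \ref{RemIsotrivial}.

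(3) Suppose that there is no such hypersurface. Apply Proposition \ref{PropPersist}(b) to the family $A\times_KA_o$, with $r=1$ and $\beta(x,y)=(x-y,0)$. Here $R_o$ is the diagonal of $T_o\times T_o$, and the transport is $\iota_s\times\mathrm{id}$. We obtain $T_s=T_o$ inside $E$ for all $s$ near $o$. By Lemma \ref{LemLiftHom}, all nearby algebraic fibres are then isomorphic to $A_o$. This again contradicts Remark \ref{RemIsotrivial}.
\end{proof}

\end{document}
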